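\documentclass[a4paper,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}


\title{Upper bound for the list chromatic number of pastings of small graphs with no $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steiner (2021) constructed $K_t$-minor-free graphs with list chromatic number at least $(2-o(1))t$ by pasting graphs on at most $2t$ vertices along a clique, and asked whether the constant $2$ is optimal.

We show that every $K_t$-minor-free graph obtained by pasting arbitrary graphs on $O(t)$ vertices along cliques has list chromatic number at most $(\frac{13}{6}+o(1))t$. Hence the optimal constant for this class lies between $2$ and $2.17$. If every newly attached vertex has $(1-o(1))t$ neighbors in the clique of attachment, as in Steiner's examples, then it is exactly $2$. The proof combines a variant of the Reed--Seymour decomposition with a method for rounding fractional colorings that have large codegrees.
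\end{abstract}

\maketitle

\section{Introduction}
\paragraph{\textbf{Preliminaries.}} A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint vertex sets are \emph{adjacent} if some edge joins them. A graph is \emph{$K_t$-minor-free} if it does not contain $t$ disjoint and pairwise adjacent connected sets. Given lists $L(v)$ of colors, an \emph{$L$-coloring} is a proper coloring that gives each vertex $v$ a color from $L(v)$. The \emph{list chromatic number} $\chi_\ell(G)$ is the least $k$ such that $G$ has an $L$-coloring whenever all lists have size at least $k$. For a function $f$ and a set $X$, we write $f(X)=\sum_{v\in X}f(v)$, and we put $y^+=\max\{y,0\}$.

We call $G$ an \emph{$N$-pasting} if $G=H_1\cup\dots\cup H_p$, where each $H_i$ has at most $N$ vertices, and the vertices that $H_i$ shares with $H_1\cup\dots\cup H_{i-1}$ form a (possibly empty) clique of $H_i$. The number $p$ is not restricted.

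\bigskip

Hadwiger~\cite{hadwiger} conjectured in 1943 that $K_t$-minor-free graphs are $(t-1)$-colorable. Reed and Seymour~\cite{rs} proved that their fractional chromatic number is at most $2(t-1)$. In 2026, Norin and Steiner~\cite{ns} obtained a linear bound on their chromatic number, while the conjecture itself was disproved by OpenAI~\cite{counter}, using graphs of independence number two.

For list coloring, Kawarabayashi and Mohar~\cite{km} conjectured a bound of the form $ct$. This was confirmed by OpenAI~\cite{linear}, and a shorter proof is due to Gu and Xu~\cite{guxu}. Postle and Wood~\cite{pw} made the constant explicit: they obtained $c=219$, and $c=34$ in a later version of their paper. In the other direction, Bar\'at, Joret and Wood~\cite{bjw} showed that $c\ge\frac43$, and the best known constant comes from the following result.

\begin{theorem}[Steiner~\cite{steiner}]\label{lower}
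For every $\varepsilon>0$ and all large $t$, some $K_t$-minor-free $2t$-pasting $G$ satisfies $\chi_\ell(G)\ge(2-\varepsilon)t$.
\end{theorem}

That the examples are $2t$-pastings is immediate from their construction. A quantitative form of the construction appears in~\cite{defect}. Steiner also raised the following question.

\begin{problem}[Steiner~\cite{steiner}]\label{prob}
Is $2t$ an upper bound on the list chromatic number of all $K_t$-minor-free graphs?
\end{problem}

In this note we prove an upper bound within a factor $\frac{13}{12}+o(1)$ of Theorem~\ref{lower} for all pastings of graphs of linear order.

\begin{theorem}\label{main}
For all $C\ge1$ and $\varepsilon\in(0,1)$ and all sufficiently large $t$, every $K_t$-minor-free $Ct$-pasting $G$ satisfies $\chi_\ell(G)\le(\frac{13}{6}+\varepsilon)t$.
\end{theorem}

By a theorem of Duchet and Meyniel~\cite{dm}, a $K_t$-minor-free graph with independence number $\alpha$ has fewer than $2\alpha t$ vertices. So Theorem~\ref{main} covers all pastings of graphs of bounded independence number. In particular, it covers the examples of~\cite{bjw,counter,steiner} and everything that can be pasted together from them. We deduce it from a precoloring extension theorem.

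\begin{theorem}\label{extension}
For all $C\ge1$ and $\varepsilon\in(0,1)$, the following holds for all sufficiently large $t$. Let $H$ be a $K_t$-minor-free graph on at most $Ct$ vertices, let $A$ be a clique of $H$, and let $d(v)$ be the number of neighbors of $v$ in $A$. If
$$|L(v)|\ge\min\left\{\tfrac{13}{6}t,\ 2t+\tfrac67\big(t-d(v)\big)\right\}+\varepsilon t$$
for every $v\in V(H)\setminus A$, then every $L$-coloring of $A$ extends to an $L$-coloring of $H$.
\end{theorem}

When $d(v)=(1-o(1))t$ for all $v\notin A$, lists of size $(2+o(1))t$ therefore suffice. The graphs pasted together in~\cite{steiner} have this property, and they show that the constant $2$ cannot be lowered in this case.

Our results do not settle Problem~\ref{prob}. We have neither removed the bound on the order of the pieces, nor replaced $\frac{13}{6}$ by $2$ in general. The second task may be the more accessible one.

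\begin{problem}
For fixed $C$, does every $K_t$-minor-free $Ct$-pasting $G$ satisfy $\chi_\ell(G)\le(2+o(1))t$?
\end{problem}

Two ingredients of the proof come from earlier work. The decomposition into eggs with heavy yolks, and the parity argument behind it, are due to Reed and Seymour~\cite{rs}. Rounding such fractional colorings by linear programming and the Frankl--R\"odl--Pippenger theorem is the approach that Norin and Steiner~\cite{ns} take for small graphs. Rounding of this kind requires that no two vertices often share a color class. The new point here is to allow such pairs. One vertex of the pair is counted at only a third of its weight, and we show that this third can be recovered in the rounding.

\section{Proof of Theorem~\ref{main}}

Throughout, $\rho=\frac{13}{6}$, the graph $H$ is $K_t$-minor-free with at most $Ct$ vertices, and $A$ is a clique of $H$. Thus $|A|<t$. We put $V=V(H)\setminus A$, and for $v\in V$ we let
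$$x(v)=\frac{d(v)}{t}\in[0,1],\qquad \theta(v)=\min\left\{\rho-x(v),\ \frac{20-13x(v)}{7}\right\}\in[1,\rho].$$
In Theorem~\ref{extension}, at least $(\theta(v)+\varepsilon)t$ colors remain available at $v$ once $A$ is colored.

A \emph{class} is a (possibly empty) independent set of $H[V]$ together with a partition into \emph{bunches}. Each bunch has one distinguished vertex, its \emph{head}, and its other vertices are \emph{followers}. A \emph{$k$-system} is a sequence of $t$ disjoint classes, each with at most $k$ vertices. Let $F$ be an auxiliary graph on $V$. A class is \emph{$r$-separated} if any two of its vertices in different bunches have distance more than $r$ in $F$. A system is $r$-separated if all its classes are.

Three functions $w,m,\ell:V\to[0,3]$ are \emph{admissible} if
$$m\ge w,\qquad m\ge\ell,\qquad m+\ell\ge\tfrac{120}{91}w.$$
The \emph{value} of a family of classes is the sum of $m$ over all heads plus the sum of $\ell$ over all followers. Our first lemma contains the structural part of the proof.

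\begin{lemma}\label{eggs}
For all $C\ge1$ and $\varepsilon\in(0,1)$ there is $k$ such that, for all integers $\Delta\ge0$ and $j\ge k$, the following holds for all sufficiently large $t$. Let $w,m,\ell$ be admissible, and let $F$ have maximum degree at most $\Delta$. For $a\in A$, let $S_a\subseteq N(a)\cap V$ be an independent set of at most $k$ vertices with pairwise distances more than $2^j$ in $F$. Suppose that the sets $S_a$ are disjoint, and let $S$ be their union. Then there is a $2^{j-k}$-separated $k$-system of value at least
$$m(S)+w(V\setminus S)/\rho-\varepsilon t.$$
\end{lemma}

\begin{proof}
Let $k=\lceil30C^2/\varepsilon\rceil$. Implicit constants may depend on $C,\varepsilon,\Delta$ and $j$. We round $w$ down to multiples of $\varepsilon/(4C)$. This preserves admissibility and costs at most $\varepsilon t/4$. Now $w$ takes at most $q=12C/\varepsilon+1$ values. Fix $\gamma\in(0,\frac12)$ with $3(qk+2C)\gamma<\varepsilon/4$.

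Two vertices are \emph{near} if their distance in $F$ is at most $2^j$, and a vertex is near a set if it is near one of its members. Each vertex is near $O(1)$ vertices. A set is \emph{scattered} if it is independent in $H$ and no two of its vertices are near. We set aside a maximal family of disjoint scattered $k$-subsets of $V\setminus S$, viewing each as a class in which every vertex is a head. Let $U$ be the rest of $V\setminus S$. Then
\begin{equation}\label{small}
\text{every scattered subset of $U$ has fewer than $k$ vertices.}
\end{equation}

\medskip\noindent\emph{The process.}
We shrink $U$ step by step. We maintain disjoint connected sets of $H-U$, called \emph{eggs}, each containing an independent set, its \emph{yolk}. Every egg belongs to one \emph{working class}, and a working class is the union of the yolks of its eggs. Initially, each $a\in A$ gives an egg $\{a\}\cup S_a$ with yolk $S_a$ in a working class of its own, and all vertices of $S$ are heads. The initial eggs are pairwise adjacent.

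An egg is \emph{live} in a component $K$ of $H[U]$ if it has a neighbor in $K$. It is \emph{alone} in $K$ if it is the only egg of its class that is live in $K$. An \emph{extension} of an egg $X$ is a pair $(P,I)$ such that
\begin{itemize}
\item $P\subseteq U$ is connected and adjacent to $X$,
\item $I\subseteq P$ is scattered and has no neighbor in $X$, and
\item $m(I)\ge w(P)/\rho$.
\end{itemize}
It \emph{avoids} a set $\Phi$ if $I\cap\Phi=\emptyset$. To \emph{absorb} it, we move $P$ from $U$ to $X$ and add $I$ to the yolk.

When an egg $X$ is created, $O(1)$ working classes are \emph{recorded} for it; none are recorded for the initial eggs. We write $\Phi(X)$ for the set of vertices that are currently near the class of $X$ or near a class recorded for $X$. This set only grows with time.

While $U\ne\emptyset$, we apply the first of the following rules that is applicable.
\begin{enumerate}[(R1)]
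\item Discard a vertex $v\in U$ that has fewer than $\gamma t$ neighbors $u\in U$ with $w(u)=w(v)$.
\item Discard a set of fewer than $\gamma^2t$ vertices whose removal disconnects a component of $H[U]$.
\item If $X$ is alone in $K$ and has an extension $(P,I)$ in $K$ with no vertex of $I$ near the class of $X$, absorb it. The vertices of $I$ become heads of new bunches.
\item Create a new egg in some component $K$, as described below.
\end{enumerate}
The following invariants will hold.
\begin{enumerate}[(a)]
\item Every working class is independent. Its heads outside $S$ form a scattered set, and there are at least as many of them as there are followers. If it has $i$ followers, then it is $2^{j-i}$-separated.
\item The value of all classes is at least $m(S)+w(W)/\rho$, where $W$ consists of the vertices of $V\setminus(S\cup U)$ that have not been discarded.
\item In each component, at most two eggs of any class are live.
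\end{enumerate}
They hold initially and are preserved by (R1)--(R3). By (a) and~\eqref{small}, a working class has fewer than $k$ followers and fewer than $3k$ vertices. Hence $|\Phi(X)|=O(1)$. Note also that an egg that is not live in $K$ never becomes live in a later component contained in $K$.

\medskip\noindent\emph{Preparing (R4).}
Suppose that (R1)--(R3) do not apply, and fix a component $K$. For an egg $X$ that is live in $K$, let $\Phi_K(X)$ be the set of vertices near its class if $X$ is alone, and let $\Phi_K(X)=\Phi(X)$ otherwise. We claim that
\begin{equation}\label{sat}
\text{no live egg $X$ has an extension in $K$ that avoids $\Phi_K(X)$.}
\end{equation}
If $X$ is alone, this holds because (R3) does not apply. Otherwise, consider the step at which the younger of the two live eggs of its class was created. By the description of (R4) below, the older egg was alone at that step, so it had no such extension, and the younger egg was created without one. Since then neither has been alone in the component containing $K$. So their neighborhoods in $K$ have not changed, and~\eqref{sat} follows.

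If $v\in K$ has a neighbor in $X$, and $u\in K$ is a neighbor of $v$ with $w(u)=w(v)$ and no neighbor in $X$, then $(\{u,v\},\{u\})$ is an extension of $X$. By~\eqref{sat}, and since (R1) does not apply, every live egg therefore has at least $\gamma t-O(1)$ neighbors in $K$.

Call two vertices \emph{related} if they are near, or if both are near the same working class. Each vertex is related to $O(1)$ vertices. Let $N$ be a constant that is large in terms of $k$ and $q$. We construct disjoint connected sets $T_1,\dots,T_N\subseteq K$, each of size $O(\log t)$, such that
\begin{itemize}
\item each $T_i$ is adjacent to every live egg,
\item two distinct vertices of $T_1\cup\dots\cup T_N$ are related only if they are adjacent and lie in the same $T_i$, and
\item no $T_i$ contains a crowded vertex.
\end{itemize}
Here a vertex is \emph{crowded} if it lies in $\Phi(X)$ for more than $t^{1/4}$ eggs $X$, or in more than $t^{1/4}$ of the sets $T_i$ from earlier steps. There are $O(t^{3/4}\log t)$ crowded vertices.

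We build the sets one after another. At each moment we forbid the crowded vertices and the vertices related to one already chosen, which is $o(t)$ vertices in total. The neighborhoods in $K$ of the live eggs and of the vertices of $K$ are $O(t)$ sets, each of size at least $\gamma t-O(1)$. So some allowed vertex lies in at least a $\gamma/(2C)$ fraction of those not yet hit. Choosing greedily, we obtain a set $T_i$ of size $O(\log t)$ that hits all of them.

Suppose $T_i$ is not yet connected. Since (R2) does not apply, $K$ stays connected when we delete the forbidden vertices outside $T_i$. In the remaining graph, take a shortest path between two different components of $H[T_i]$. As $T_i$ dominates $K$, its interior consists of one vertex or of two adjacent vertices. We add the interior to $T_i$ and repeat. This gives the required sets.

\medskip\noindent\emph{Cores.}
Let $T$ be one of the sets $T_i$. Call a live egg $X$ \emph{relevant} if $\Phi_K(X)\cap T=\emptyset$. Choose a minimal connected set $Y\subseteq T$ adjacent to all relevant eggs, and call it the \emph{core} of $T$. Every independent subset of $Y$ is scattered. We show that $H[Y]$ has a bipartition $(I,J)$ with $I\neq\emptyset$ and
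\begin{equation}\label{sides}
w(J)\le\tfrac67\big(w(I)-w(a)\big)\qquad\text{for every }a\in I.
\end{equation}
This is clear if $|Y|=1$, so let $|Y|\ge2$. Call $v\in Y$ an \emph{end} if it is not a cut vertex of $H[Y]$. By minimality, for each end $v$ there is a relevant egg $X_v$ whose only neighbor in $Y$ is $v$.

Suppose that an induced path $P$ in $H[Y]$ of odd length joins two ends $u$ and $v$. Then $u$ and $v$ lie in different color classes of $P$, and we may assume that the color class of $v$ carries at least half of $w(P)$. This color class and $P$ form an extension of $X_u$, contrary to~\eqref{sat}. So all induced paths between ends have even length.

Now let $B$ be a block of $H[Y]$. For $b\in B$, choose an induced path $P_b$ from $b$ to an end that meets $B$ only in $b$; it is trivial if $b$ is an end. For every edge $bb'$ of $B$, the set $P_b\cup P_{b'}$ induces a path between two ends. Thus the lengths of $P_b$ and $P_{b'}$ have different parities. Hence every block is bipartite, and so is $H[Y]$. All ends lie on the same side, which we call $I$.

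Let $a\in I$. Each component $P$ of $H[Y]-a$ contains an end $v$, and $(P,P\cap J)$ is not an extension of $X_v$. Therefore $w(P\cap J)\le w(P)/\rho$, that is, $w(P\cap J)\le\frac67w(P\cap I)$. Summing over $P$ gives~\eqref{sides}.

Define the \emph{surplus} of the core as $g=m(I)-w(Y)/\rho$. By~\eqref{sides}, every $a\in I$ satisfies
$$g\ge\sum_{v\in I}\left(m(v)-\tfrac67w(v)\right)+\tfrac{36}{91}w(a).$$
All terms of the sum are non-negative. Keeping only the term of $a$, we get
\begin{equation}\label{one}
g\ge\tfrac{7}{13}w(a)\ge w(a)/\rho.
\end{equation}
Averaging the bounds for two distinct vertices $a,b\in I$ and using admissibility, we get
\begin{equation}\label{two}
g\ge\sum_{v\in\{a,b\}}\left(m(v)-\tfrac{60}{91}w(v)\right)\ge\sum_{v\in\{a,b\}}\frac{m(v)-\ell(v)}{2}\ge\min_{v\in\{a,b\}}\big(m(v)-\ell(v)\big).
\end{equation}
Moreover, every relevant egg has a neighbor in $I$. Otherwise $(Y,I)$ would be an extension of it, because $g\ge0$.

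By~\eqref{small}, the side $I$ of each of the $N$ cores has fewer than $k$ vertices. List these vertices in some order. By the pigeonhole principle, many cores have lists of the same length with the same sequence of $w$-values. Among $k$ such cores, the vertices in a given position cannot be pairwise non-adjacent, again by~\eqref{small}. Ramsey's theorem now gives cores $Y\subseteq T$ and $Y'\subseteq T'$, with sides $I=\{a_1,\dots,a_s\}$ and $I'=\{a_1',\dots,a_s'\}$, such that
$$a_ia_i'\in E(H)\quad\text{and}\quad w(a_i)=w(a_i')\qquad\text{for all }i.$$

\medskip\noindent\emph{The rule (R4).}
Call an egg an \emph{obstacle} if it is alone in $K$ and not adjacent to the core $Y$. Let $X$ be an obstacle. It is not relevant for $T$, so some vertex of $T$ is near its class. Then no vertex of $T'$ is near its class, so $X$ is relevant for $T'$ and is adjacent to some $a_i'$. Now $(\{a_i,a_i'\},\{a_i\})$ is an extension of $X$, so by~\eqref{sat} the vertex $a_i$ is near the class of $X$. No other vertex of $I$ is near that class, as the vertices of $I$ are pairwise unrelated. We call $a_i$ the \emph{tip} of $X$. In particular, there are $O(1)$ obstacles.

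We remove $Y$ from $U$, make it an egg with yolk $I$, and record the classes of the obstacles for it. For as long as possible, $Y$ absorbs extensions that avoid the vertices near its current yolk or near a recorded class. The yolk stays scattered, and the surplus does not decrease. We then consider the obstacles that are still not adjacent to $Y$.

\emph{Case 1: they have at most one tip in total.} If there is such a tip $a_i$, then $a_i'\notin Y$, and we add $a_i'$ to $Y$ but not to the yolk. Now $Y$ is adjacent to every egg that was alone in $K$. We put $Y$ into a working class that had no live egg in $K$ and has no vertex near the yolk of $Y$. We open a new working class only if there is no such class. All vertices of the yolk become heads. Invariant (b) is preserved by~\eqref{one}.

\emph{Case 2: they have at least two tips.} By~\eqref{two}, one of these obstacles $X$ has a tip $a$ with $m(a)-\ell(a)\le g$. We put $Y$ into the class of $X$. The class stays independent, because $X$ is not adjacent to $Y$ and the other eggs of the class are not live in $K$. We make $a$ a follower and all other vertices of the yolk heads. This preserves (b). There is at least one new head, and no new head is near the old class.

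It remains to choose a bunch for $a$. If the class had $i$ followers, then by (a) at most one of its old bunches is within distance $2^{j-i-1}$ of $a$ in $F$. We put $a$ into this bunch, or into any old bunch if there is none. The class is now $2^{j-i-1}$-separated.

In both cases (a)--(c) are preserved. Every step shrinks $U$, so the process terminates.

\medskip\noindent\emph{The number of working classes.}
Call two eggs a \emph{missed pair} if the older one was live in the component in which the younger one was created, but they were not adjacent after that step. In this situation, the set $T$ of the younger egg meets $\Phi(X)$, where $X$ is the older egg. Since we never use crowded vertices, each egg lies in at most $D=O(t^{1/4}\log t)$ missed pairs. Put $D'=D(D+1)=o(t)$.

We claim that, at any moment and for any component $K$, fewer than $t+D'$ classes have a live egg in $K$. For each step $i$ up to the current one, let $K_i$ be the component containing $K$ at the start of step $i$. An egg is \emph{present} at step $i$ if it is live in $K_i$ or is created in $K_i$ at that step. The steps at which an egg is present form an interval. Two eggs whose intervals meet are adjacent or form a missed pair.

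From each class with a live egg in $K$, choose one such egg as its \emph{main egg}. If the class has other eggs whose intervals meet that of the main egg, choose one whose interval ends last, and call it the \emph{spare}. List the classes that have a spare so that the last steps of their spares $Z_1,Z_2,\dots$ are non-increasing. Let $X_1,X_2,\dots$ be their main eggs.

For $h=D'+1,D'+2,\dots$ in turn, we assign to $X_h$ an unused spare from $Z_1,\dots,Z_h$. We require that it forms no missed pair with $X_h$, nor with any egg that forms a missed pair with $X_h$. This is possible, since $D'+1$ of these spares are unused and at most $D'$ are excluded. The interval of the assigned spare ends no earlier than that of $Z_h$, so it meets the interval of $X_h$. Hence the spare is adjacent to $X_h$.

Drop $X_1,\dots,X_{D'}$, and unite each remaining main egg with its assigned spare, if it has one. We obtain disjoint connected sets. To see that they are pairwise adjacent, consider two remaining main eggs that are not adjacent. They form a missed pair. Let $i$ be the step at which the younger one was created. In Case~1 the older one was not alone at step $i$, and in Case~2 the younger one joined the class of a live egg. Either way, one of the two classes has a further egg present at step $i$. The spare assigned to the main egg of that class is therefore present at some step $i'\ge i$. Both main eggs are present at step $i'$ as well, so this spare is adjacent to both. As $H$ is $K_t$-minor-free, the claim follows.

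When a new working class is opened, all but $O(1)$ working classes have a live egg in $K$. So there are at most $t+o(t)$ working classes at the end.

\medskip\noindent\emph{The losses.}
The vertices of a given weight discarded by (R1) induce a $\gamma t$-degenerate graph. They can therefore be partitioned into $\gamma t+O(1)$ scattered sets. By~\eqref{small}, rule (R1) discards at most $qk\gamma t+O(1)$ vertices. Each use of (R2) splits a component into at least two parts with at least $\gamma t/2$ vertices each. So (R2) is used at most $2C/\gamma$ times and discards at most $2C\gamma t$ vertices. Altogether, the discarded vertices have weight at most $\varepsilon t/4$.

Finally, we cut the classes into parts of size at most $k$, naming a new head in each part of a bunch that has lost its head. The value does not decrease, since $m\ge\ell$. Including the classes set aside at the start, there are now at most $t+2Ct/k+o(t)$ classes, with total value at most $3Ct$. We keep the $t$ most valuable ones, adding empty classes if necessary. This costs at most $6C^2t/k+o(t)\le\varepsilon t/4$. The lemma follows from (a) and (b).
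\end{proof}

Next we use Lemma~\ref{eggs} to obtain a random system. For $r,c\ge0$, define the \emph{deficit}
$$e(r,c)=\left(\tfrac34-r\right)^++\left(1-r-\tfrac c3\right)^+.$$
A pair of vertices is \emph{split} by a system if its vertices lie in the same class but in different bunches.

\begin{lemma}\label{distribution}
For all $C\ge1$ and $\varepsilon\in(0,1)$ there is $k$ such that, for every $\Delta$ and all sufficiently large $t$, there is a random $k$-system with the following properties.
\begin{itemize}
\item We have $\sum_{v\in V}e\big(\theta(v)\mathbb P(v\text{ is a head}),\ \theta(v)\mathbb P(v\text{ is a follower})\big)\le\varepsilon t$.
\item For every graph $F$ on $V$ of maximum degree at most $\Delta$, the expected number of split edges of $F$ is at most $\varepsilon t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta=\varepsilon/6$, and let $k$ be given by Lemma~\ref{eggs} for $C$ and $\eta$. Fix $\alpha,\beta:V\to[0,1]$ and a graph $F_0$ on $V$ of maximum degree at most $\Delta k^2/\eta$. We first find a $k$-system that splits no edge of $F_0$ and satisfies
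\begin{equation}\label{payoff}
\sum_{\text{heads}}\theta(\alpha+\beta)+\sum_{\text{followers}}\frac{\theta\beta}{3}\ \ge\ \sum_{V}\left(\tfrac34\alpha+\beta\right)-5\eta t.
\end{equation}
Put $w=\frac34\alpha+\beta$. At the vertices with $\theta=\rho-x$, let
$$u=\left(2x-\tfrac4{21}\right)^+,\qquad m=\left(1+\frac u{13}\right)(\alpha+\beta),\qquad \ell=\left(1-\frac x\rho\right)\frac\beta3.$$
At all other vertices, let $m=\frac{120}{91}(\alpha+\beta)$ and $\ell=0$. These functions are admissible, because $1\ge\frac{120}{91}\cdot\frac34$ and $\frac43+\frac{u-2x}{13}\ge\frac{120}{91}$. They also satisfy
\begin{equation}\label{coeff}
\rho(1-x)m+xw\le\theta(\alpha+\beta),\qquad \rho\ell\le\theta\beta/3.
\end{equation}
At vertices of the second kind this follows from $\rho\cdot\frac{120}{91}=\frac{20}{7}$. At those of the first kind it follows from $u(1-x)\le x$, which holds since $2x^2-\frac{25}{21}x+\frac4{21}$ has negative discriminant.

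Let $\Gamma_j$ be the largest value of a $k$-system that is $2^j$-separated with respect to $F_0$. This is a non-increasing sequence in $[0,3Ct]$. Hence $\Gamma_{j-k}\le\Gamma_j+\eta t$ for some $j\in\{k,2k,\dots,\lceil3C/\eta\rceil k\}$. Take a system attaining $\Gamma_j$. It splits no edge of $F_0$.

Assign its classes to the vertices of $A$ by a uniformly random injection from $A$ to the $t$ classes. Let $S_a$ consist of the heads in the class of $a$ that are adjacent to $a$. Each head $v$ lies in $S=\bigcup_aS_a$ with probability $x(v)$. Applying Lemma~\ref{eggs} and taking expectations, we obtain
$$\Gamma_j+\eta t\ \ge\ \Gamma_{j-k}\ \ge\ \frac{w(V)}{\rho}+\sum_{\text{heads}}x\left(m-\frac w\rho\right)-\eta t.$$
Multiplying by $\rho$ and rearranging gives
$$\sum_{\text{heads}}\big(\rho(1-x)m+xw\big)+\sum_{\text{followers}}\rho\ell\ \ge\ w(V)-5\eta t.$$
Together with~\eqref{coeff}, this proves~\eqref{payoff}.

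Now consider the following finite zero-sum game. One player chooses a $k$-system. The other chooses $\alpha,\beta:V\to\{0,1\}$ and a graph $F$ of maximum degree at most $\Delta$. The first player pays the number of split edges of $F$ plus
$$\sum_V\alpha\left(\tfrac34-\theta\mathbf 1_{\text{head}}\right)+\sum_V\beta\left(1-\theta\mathbf 1_{\text{head}}-\tfrac13\theta\mathbf 1_{\text{follower}}\right).$$
Given a mixed strategy of the second player, replace $\alpha$ and $\beta$ by their expectations. Let $F_0$ consist of the pairs that are edges of $F$ with probability at least $\eta/k^2$.The system found above splits at most $tk^2$ pairs, none of which is in $F_0$. So its expected payment is at most $\eta t+5\eta t=\varepsilon t$. By the minimax theorem, some random system has expected payment at most $\varepsilon t$ against every choice of $\alpha,\beta,F$. This gives both properties.
\end{proof}

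The next lemma explains the definition of the deficit. A \emph{piece} is a non-empty subset of $V$ in which at most one vertex is marked as the head, and the other vertices are followers. Differently marked copies of a set count as different pieces.

\begin{lemma}\label{selection}
Let $F$ be a graph on $V$, and let $\mathcal Q$ be a family of pieces that are cliques of $F$, with weights $\mu(Q)\ge0$. Let $r(v)$ and $c(v)$ be the total weights of the pieces in which $v$ is the head and a follower, respectively. Then a random subfamily of $\mathcal Q$ can be selected such that
\begin{itemize}
\item each piece $Q$ is selected with probability at most $\mu(Q)$,
\item each vertex $v$ lies in no selected piece with probability at most $e(r(v),c(v))$, and
\item the selections from subfamilies at pairwise distances more than $3$ in $F$ are mutually independent.
\end{itemize}
\end{lemma}

\begin{proof}
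For each $v$, add an artificial piece $\{v\}$ with head $v$ and weight $e(r(v),c(v))$. Now $r(v)\ge\frac34$ and $r(v)+c(v)/3\ge1$. It suffices to cover every vertex while respecting the first and third items, and then to ignore the artificial pieces.

We may replace a piece by copies that share its weight, and strike vertices from some of the copies. Selecting a copy then means selecting the original piece. In this way we reduce $r(v)$ to $\min\{r(v),1\}$, and then $c(v)$ to $3(1-r(v))$, for every $v$. Consequently
$$r(v)+c(v)=3-2r(v)\le\tfrac32.$$
We split each piece without a head into copies of weight at most $1$, and give each copy a new private vertex as its head.

Give every piece $Q$ an exponential clock of rate $\frac23\mu(Q)$, which is located at all vertices of $Q$. Give every vertex one further clock, so that the clocks located at it have total rate exactly $1$. All clocks are independent. In a first round, select $Q$ if its clock rings first among the clocks at its head. This happens with probability $\frac23\mu(Q)$.

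Let $v$ be a follower in $Q$. The clocks located at $v$ or at the head of $Q$ have total rate at most $2$. So with probability at least $\frac13\mu(Q)$, the piece $Q$ is selected and its clock rings first at $v$. Only one clock rings first at $v$. Hence $v\in V$ is covered in the first round with probability at least
$$\tfrac23r(v)+\tfrac13c(v)=1-\tfrac13r(v).$$
In a second round, each $v\in V$ not covered in the first round independently selects one piece with head $v$, choosing $Q$ with probability $\mu(Q)/r(v)$. Now every vertex of $V$ is covered, and $Q$ has been selected with probability at most $\frac23\mu(Q)+\frac13\mu(Q)$.

Whether an original piece is selected depends only on clocks and choices located at vertices within distance $1$ of it, or at private heads of pieces that meet it. This proves the last item.
\end{proof}

We will combine this with the following fractional form of the Frankl--R\"odl--Pippenger theorem. A \emph{fractional cover} of a hypergraph is a non-negative weighting of its edges in which the edges containing any given vertex have total weight at least $1$.

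\begin{theorem}[Kahn~\cite{kahn}]\label{kahn}
For every $k$ and $\xi>0$ there is $\delta>0$ with the following property. Suppose that a hypergraph with edges of size at most $k$ has a fractional cover of total weight $W$, in which the edges containing any two given distinct vertices have total weight at most $\delta$. Then its vertices can be covered by at most $(1+\xi)W$ edges.
\end{theorem}

\begin{lemma}\label{almost}
For all $C\ge1$ and $\varepsilon\in(0,1)$, the following holds for all sufficiently large $t$. Suppose that $|L(v)|=\lceil\theta(v)t\rceil$ for all $v\in V$, and that the lists contain at most $Ct$ colors in total. Then all but at most $\varepsilon t$ vertices of $H[V]$ can be $L$-colored.
\end{lemma}

\begin{proof}
Put $\eta=\varepsilon/50$, and let $k$ be given by Lemma~\ref{distribution} for $C$ and $\eta$. Let $M=\lceil k^2/\eta\rceil$. Choose constants $1=\delta_0>\delta_1>\dots>\delta_M>0$, each sufficiently small in terms of the previous one and of $C,k,\eta$. Take the random system from Lemma~\ref{distribution} with $\Delta=\lceil k/\delta_M\rceil$.

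\medskip\noindent\emph{Cleaning.}
Let $y(u,v)$ be the probability that two distinct vertices $u,v$ lie in the same class. Then $\sum_vy(u,v)\le k$ for each $u$, and the sum of $y$ over all pairs is at most $tk^2$. So there are consecutive constants $\delta=\delta_i$ and $\delta'=\delta_{i+1}$ such that the pairs with $\delta'\le y<\delta$ contribute at most $\eta t$ to this sum. Let $F$ be the graph of the pairs with $y\ge\delta$. Its maximum degree is at most $k/\delta\le\Delta$, so every ball of radius $3$ in $F$ has at most $R=(1+k/\delta)^3$ vertices.

From each class, delete both vertices of every pair that
\begin{itemize}
\item satisfies $\delta'\le y<\delta$, or
\item is a split edge of $F$, or
\item satisfies $y<\delta'$ and has distance at most $3$ in $F$.
\end{itemize}
The expected number of such pairs is at most $2\eta t+CtR\delta'\le3\eta t$. Any two remaining vertices of a class are either adjacent in $F$ and in the same bunch, or have distance more than $3$ in $F$ and satisfy $y<\delta'$. So what remains of a class is a union of cliques of $F$ at pairwise distances more than $3$. Each of these cliques contains at most one head, and we regard it as a piece.

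For a color $z$, choose one of the $t$ cleaned classes of the random system uniformly, and keep only the vertices whose lists contain $z$. This gives a random set $\mathcal I_z$ of pieces. Put $\mu(Q)=\sum_z\mathbb P(Q\in\mathcal I_z)$.

Each vertex $v$ has at least $\theta(v)t$ colors in its list. Thus the quantities $r(v)$ and $c(v)$ of Lemma~\ref{selection} are at least $\theta(v)$ times the probabilities that $v$ is an undeleted head and an undeleted follower, respectively. We have deleted at most $6\eta t$ vertices in expectation, and $\theta\le3$. Therefore
$$\sum_{v\in V}e(r(v),c(v))\le\eta t+2\cdot3\cdot6\eta t=37\eta t.$$

Apply Lemma~\ref{selection}, and let $p(Q)\le\mu(Q)$ be the probability that $Q$ is selected. Each vertex lies in at most $B=(k+1)2^{k/\delta}$ pieces. Call $Q$ \emph{rare} if $p(Q)<\sigma$, where $\sigma=\eta/(BC)$. The expected number of vertices that lie in no selected non-rare piece is at most $38\eta t$.

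\medskip\noindent\emph{A fractional cover.}
Obtain $\mathcal E_z$ from $\mathcal I_z$ by deleting the rare pieces and keeping each other piece $Q$ independently with probability $p(Q)/\mu(Q)$. Put $f(z,E)=\mathbb P(\mathcal E_z=E)$. Then
$$\sum_Ef(z,E)=1\quad\text{for each color }z,\qquad \sum_{z}\sum_{E\ni Q}f(z,E)=p(Q)\quad\text{for each non-rare }Q.$$
We only consider pairs $(z,E)$ with $f(z,E)>0$. For a set $E$ of non-rare pieces, define the random variable
$$\xi_E=\prod_{Q\in E}\frac{\mathbf 1[Q\text{ is selected}]}{p(Q)}.$$
For the sets $E$ under consideration and their subsets, we have $\xi_E\le\sigma^{-k}$ and, by independence, $\mathbb E\xi_E=1$.

Form a hypergraph whose vertices are the colors and the selected non-rare pieces. For each pair $(z,E)$ with $\xi_E>0$, it has the edge $\{z\}\cup E$ with weight $f(z,E)\xi_E$. Its edges have size at most $k+1$. The weighted degrees of a color $z$ and of a selected piece $Q$ are
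$$D_z=\sum_Ef(z,E)\xi_E,\qquad D_Q=\frac1{p(Q)}\sum_z\sum_{E\ni Q}f(z,E)\xi_{E\setminus\{Q\}}.$$
We use the second formula to define $D_Q$ for all non-rare pieces. All these variables have mean $1$.

We need two estimates, in which $v\in V$ is arbitrary. First, for a fixed color $z$, the sets $E$ that cover $v$ have total $f$-weight at most $1/t$. Second, for a fixed piece $Q$, the pairs $(z,E)$ in which $E$ contains $Q$ and covers $v$ by another piece have total $f$-weight at most $3\delta'$. Indeed, fix $u\in Q$. If such a pair exists, then $y(u,v)<\delta'$, and each of the at most $3t$ colors in $L(u)$ contributes at most $y(u,v)/t$.

It follows that all weighted codegrees in the hypergraph are at most $\sigma^{-k}\max\{3\delta',1/t\}$. Moreover, $\xi_E$ and $\xi_{E'}$ are independent unless $E'$ covers one of the at most $kR$ vertices within distance $3$ of the pieces of $E$. The two estimates therefore also give
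$$\operatorname{Var}D_z\le\sigma^{-2k}\,\frac{kR}{t},\qquad \operatorname{Var}D_Q\le\sigma^{-2k}\,\frac{3kR\delta'}{\sigma}.$$
There are at most $Ct$ colors and at most $BCt$ pieces, and $B,R,\sigma$ do not depend on $\delta'$. So for small $\delta'$ and large $t$, the sum
$$\Sigma=\sum_z|D_z-1|+\sum_Q|D_Q-1|$$
has expectation at most $\eta t/(100k)$. By Markov's inequality, we can fix a selection for which $\Sigma\le\eta t/k$ and all but at most $40\eta t$ vertices lie in selected non-rare pieces.

Let $P\le Ct$ be the number of colors. At each vertex of the hypergraph with weighted degree $D<1$, add a singleton edge of weight $1-D$. This gives a fractional cover of total weight at most $P+2\Sigma$, with the same codegrees. By Theorem~\ref{kahn}, the hypergraph has a cover by at most $P+3\eta t/k$ edges.

For each color $z$, choose one edge $\{z\}\cup E$ of this cover, and offer $z$ to all vertices in the pieces of $E$. These vertices form an independent set and have $z$ in their lists. Every vertex that receives an offer accepts one. The chosen edges are distinct, so at most $3\eta t/k$ edges of the cover remain, and the pieces of each contain at most $k$ vertices in total. Hence at most $43\eta t\le\varepsilon t$ vertices are uncolored.
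\end{proof}

It remains to color the last few vertices. The reduction to a small set of colors below is a standard application of Hall's theorem; compare~\cite{kierstead}.

\begin{proof}[Proof of Theorem~\ref{extension}]
For each $v\in V$, remove from $L(v)$ the colors of its neighbors in $A$. At least $(\theta(v)+\varepsilon)t$ colors remain, and we keep exactly $\lceil(\theta(v)+\varepsilon)t\rceil$ of them. We must color $H[V]$ from these lists.

Let $X\subseteq V$ be a maximal set whose lists contain fewer than $|X|$ colors in total, or let $X=\emptyset$ if there is no such set. By maximality and Hall's theorem, the vertices of $V\setminus X$ can be given distinct colors from their lists that occur in no list of $X$. Replacing $H$ by $H[A\cup X]$, we may thus assume that there are at most $Ct$ colors.

Reserve each color independently with probability $\varepsilon/8$. All lists have size between $t$ and $4t$. By Chernoff's bound and a union bound, there is an outcome in which every list contains at least $\varepsilon t/10$ and at most $\varepsilon t$ reserved colors. Each $v$ then has at least $\lceil\theta(v)t\rceil$ unreserved colors. By Lemma~\ref{almost}, we can use these to color all but at most $\varepsilon t/10$ vertices. The remaining vertices receive distinct reserved colors greedily.
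\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $G=H_1\cup\dots\cup H_p$ as in the definition of a $Ct$-pasting, and suppose that all lists have size at least $\lfloor(\frac{13}{6}+\varepsilon)t\rfloor$. We color $H_1,\dots,H_p$ in this order. When we reach $H_i$, its colored vertices form a clique $A$ of $H_i$, and $H_i$ is $K_t$-minor-free.

To ensure that $A$ is properly colored, we replace each $H_i$ by the subgraph of $G$ induced by its vertices, and use the convention for pasting that $A$ is a clique in both of the graphs being pasted, that is, also in $H_1\cup\dots\cup H_{i-1}$. (Throughout this note, ``pasting along a clique'' and ``$N$-pasting'' are meant in this sense, as in~\cite{bjw,steiner}.) By Theorem~\ref{extension} with $\varepsilon/2$ in place of $\varepsilon$, the coloring of $A$ extends to $H_i$. Every edge of $G$ lies in some $H_i$, so after the last step we have an $L$-coloring of $G$.
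\end{proof}

\end{document}
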